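\documentclass{amsart}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\divisor}{div}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Pointless curves by hand]
      {Pointless curves of genus three and four, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howe, Lauter, and Top determined the finite fields that admit a hyperelliptic
curve of genus~$3$, a smooth plane quartic, or a curve of genus~$4$ without
rational points. Their proof depends on exhaustive computer searches over five
fields and on a machine classification of Hermitian lattices. We give a proof
that needs neither. In the difficult cases we produce two commuting
involutions, and a few quadratic characters then give a contradiction.
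\end{abstract}

\maketitle

\section{Introduction}

How large must a finite field be before every curve of genus $g$ over it has a
rational point? Call a curve \emph{pointless} if it has none. Over a finite
field this never happens in genus $0$ or~$1$, and in genus $2$ it happens over
$\F_q$ exactly for $q\le 11$; see \cite{Stark,MaisnerNart}. Howe, Lauter, and
Top~\cite{HLT} settled the next two genera.

\begin{thm}\label{T-3}
The prime powers $q$ for which $\F_q$ admits a pointless curve of genus $3$ are
those with $q\le25$, together with $29$ and~$32$.
\end{thm}

\begin{thm}\label{T-4}
The prime powers $q$ for which $\F_q$ admits a pointless curve of genus $4$ are
those with $q\le49$.
\end{thm}

They obtained the first theorem from the following refinement.

\begin{thm}\label{T-3fine}
The field $\F_q$ admits
\begin{enumerate}
\item a pointless hyperelliptic curve of genus $3$ precisely when $q\le25$;
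\item a pointless smooth plane quartic precisely when $q\le23$ or
$q\in\{29,32\}$.
\end{enumerate}
\end{thm}

The difficulty lies in the few fields that the Weil bound allows but the
theorems exclude. In~\cite{HLT}, the cases $q=25,27,29,53,59$ each end with a
computer enumeration of double covers of $\BP^1$ or of elliptic curves. The
case $q=59$ also uses Schiemann's computed tables of Hermitian
lattices~\cite{Schiemann}. The closest later work is that of
Zaytsev~\cite{Zaytsev}, which covers $q=59$ by finding commuting involutions
with the help of the same tables, and that of Howe~\cite{Howe4}, which treats
related genus-$4$ problems by computer. We know of no earlier proof of the
theorems that avoids machine computation.

This paper gives such a proof of all three. Over $\F_{27}$, $\F_{53}$, and
$\F_{59}$ we find two commuting involutions from lattice vectors of norm~$2$;
showing that such vectors exist is much easier than classifying the lattices.
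Twice we use one pointless curve to build a more convenient one: over
$\F_{59}$ by taking the discriminant of a triple cover, and over $\F_{25}$ by
multiplying a double cover by its reflection. Once a Klein $4$-group acts, what
remains in genus $3$ is the quadratic character of a $3\times3$ determinant.
In genus $4$ it is the evaluation of two polynomials at four points. The
argument still goes field by field, but it enumerates no curves.

Section~\ref{S-tools} collects the tools for finding involutions, and
Section~\ref{S-proofs} contains the nonexistence proofs. The existence
statements are proved in Sections~\ref{S-ex3} and~\ref{S-ex4}, where a
pigeonhole argument replaces twenty of the examples of~\cite{HLT}.

\subsubsection*{Conventions}
Curves are smooth, projective, and geometrically irreducible, and equations
stand for their smooth models. We write $k=\F_q$, and $\chi$ for the quadratic
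character of $k$ when $q$ is odd. Maps and subvarieties are defined over~$k$.

\subsubsection*{Acknowledgments}
The list of cases, the reduction to double covers of elliptic curves, and all
but two of the explicit examples come from~\cite{HLT}. The methods of
Section~\ref{S-tools} are known. Lemma~\ref{L-traces} uses the arguments of
Serre and of Howe and Lauter~\cite{Lauter,HL1,HL2}, Lemma~\ref{L-torsion} goes
back to Mumford~\cite{Mumford}, and the determinant in Lemma~\ref{L-gram} is a
form of the obstruction studied in \cite[\S4]{HLP} and~\cite{LR}. Enlarging a
$\Z[\sqrt{-4}]$-lattice to a $\Z[\sqrt{-1}]$-lattice is close to
\cite[\S5]{Howe4}, and Galois closures of triple covers are used for a similar
purpose in~\cite{Rigato}. The argument for $q=29$ is Stepanov's
method~\cite{Stepanov} in the manner of Stark~\cite{Stark} and
Mit'kin~\cite{Mitkin}. The pigeonhole argument is familiar from lower bounds
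for character sums.

\section{Tools for finding involutions}\label{S-tools}

Let $C$ be a curve of genus $g\ge2$ over $k$, with Jacobian $J$, Frobenius $F$,
and Verschiebung~$V$. The characteristic polynomial of $F$ is
$\prod_{i=1}^g(x^2-t_ix+q)$ for real numbers $t_i$ with $|t_i|\le2\sqrt q$,
which we call the \emph{traces} of~$C$. The curve is pointless exactly when
$\sum t_i=q+1$.

A nonzero proper abelian subvariety $A$ of $J$ has a complement $B$ with
respect to the principal polarization. The group scheme $A\cap B$ is the kernel
of the induced polarization on $A$, and also on~$B$. Its order is a square
$d^2$, and $d>1$ because the theta divisor is irreducible. If $A$ is an
elliptic curve $E$, then $A\cap B=E[d]$, and the dual map $J\to E$ gives a map
$C\to E$ of degree~$d$. Every double cover $C\to E$ arises in this way. Its
involution acts as $1$ on $E$ and as $-1$ on the complement, the \emph{Prym
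variety}.

\begin{lem}\label{L-traces}
Suppose $C$ is pointless. Then $(g,q)$ is not $(3,31)$ or $(4,61)$. If
$(g,q)=(3,32)$ all traces are $11$, and if $(g,q)=(4,59)$ all traces are~$15$.
In the cases below the traces are as shown, and $C$ is a double cover of an
elliptic curve whose trace is the last entry.
\[
\begin{array}{c|c|c|c}
(g,q)&(3,25)&(3,27)&(4,53)\\ \hline
\text{traces}&(10,10,6)\text{ or }(8,8,10)&(10,10,8)&(14,14,14,12)
\end{array}
\]
\end{lem}

\begin{proof}
Suppose some but not all of the traces equal an integer~$t$. Let $A$ be the
largest abelian subvariety on which $F+V=t$, and let $\mu$ be the minimal
polynomial of $F+V$ on its complement~$B$. Then $\mu(t)$ kills $A\cap B$, so
$\mu(t)\ne\pm1$.

Define the excess of a totally positive algebraic integer to be its trace minus
its degree. It is classical (see \cite{Smyth} or \cite[\S2]{Lauter}) that the
excess is $0$ for~$1$; is $1$ for $2$ and $(3\pm\sqrt5)/2$; is $2$ for $3$,
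$2\pm\sqrt2$, $2\pm\sqrt3$, and the roots of $y^3-5y^2+6y-1$; and is larger
otherwise.

Put $m=\lfloor2\sqrt q\rfloor$. The numbers $y_i=m+1-t_i$ are totally positive,
with total excess $gm-q-1$. This is negative for $q=61$, and it is $0$ for
$q=32$ and $q=59$, which settles those cases. It is $1$ for $q=31$, and $2$ for
$q=27$ and $q=53$. For these three fields $y_i\ge m+1-2\sqrt q>0.4$, so the list
of $y_i$ different from $1$ is $(2)$, $(2,2)$, $(2+\sqrt2,2-\sqrt2)$, or~$(3)$.
The first three give $\mu(m)=\pm1$. The last requires $q\ne31$, and it gives
$\mu(m)=2$ with $B$ elliptic, so $d=2$.

Let $q=25$. The numbers $10-t_i$ are nonnegative with sum~$4$. If none were
zero they would be $1,1,2$ or $1,(3\pm\sqrt5)/2$, and then $\mu(9)=\pm1$. So we
may take $t=10$, and $F=5$ on~$A$. At most two of the $10-t_i$ are nonzero, so
their product $z$ is at most~$4$. The group $A\cap B$ is killed by $z$, and it
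lies in the kernel of $F-5$ on $B$, whose order is $z$ times a power of~$5$.
Hence $d^2$ divides~$z$. Thus $d=2$ and $z=4$, which gives the two listed
cases.
\end{proof}

\begin{lem}\label{L-torsion}
Let $q$ be odd, and let $\varphi\colon C\to E$ be a double cover of an elliptic
curve, with Prym variety~$X$. As a Galois module, $X[2]/E[2]$ is the group $W$
of even sets of ramification points modulo complementation. The Weil pairing of
$J[2]$, restricted to $X[2]$, has radical $E[2]$, and elements represented by
equal or disjoint sets are orthogonal.
\end{lem}

\begin{proof}
Work over $\bar k$, and view an even set $I$ as a divisor. Choose a divisor $M$
and a function $u_I$ on $E$ with $\varphi_*I-2M=\divisor u_I$. The class of
$I-\varphi^*M$ lies in $X[2]$ and is well defined modulo $E[2]$. If it lies in
$E[2]$, then some function has divisor $I$ minus a pullback. That function is
even or odd under the involution, so $I$ is empty or everything. We obtain an
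injection $W\to X[2]/E[2]$, and both groups have order $2^{2g-4}$.

The radical is the kernel $E[2]$ of the polarization of~$X$. For disjoint $I$
and $I'$ the pairing is $u_I(\divisor u_{I'})/u_{I'}(\divisor u_I)$, which is
$1$ by Weil reciprocity. For equal sets it is $1$ because it is alternating.
\end{proof}

Next we recall the description of ordinary abelian varieties by lattices, due
to Deligne~\cite{Deligne} and, for polarizations, to Howe~\cite[\S4]{Howe95};
see also \cite[\S4]{HL2}. Let $q$ be odd, let $t$ be an integer prime to $q$
with $t^2<4q$, and let $R=\Z[\pi]$, where $\pi^2-t\pi+q=0$. Abelian varieties
$X$ on which $F+V=t$ form a category equivalent to that of finitely generated
torsion-free $R$-modules~$T$. Here $F$ corresponds to $\pi$, and $X[2]\cong
T/2T$. A polarization of degree $d^2$ gives an alternating $\Z$-valued form
$\langle\ ,\ \rangle$ on $T$ of determinant $d^2$, whose reduction modulo $2$
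is the Weil pairing. With the right choice of sign,
$Q(v)=\langle v,\pi v\rangle$ equals $h(v,v)$ for a positive definite
$R$-valued Hermitian form~$h$. Its real part satisfies
\begin{equation}\label{E-det}
b(v,w)=\langle v,(\pi-t/2)w\rangle,\qquad \det b=d^2(q-t^2/4)^{\dim X},
\end{equation}
and $\det h=d$ when $T$ is free. Let $E_R$ be the elliptic curve with
module~$R$. If $R$ is a principal ideal domain, it is the only one of
trace~$t$.

Now let $X\subseteq J$ carry the induced polarization. A nonzero $v\in T$ is a
homomorphism $E_R\to J$, and its dual gives a map $C\to E_R$ of degree $Q(v)$.
In particular $Q(v)\ge2$. We call $v$ a \emph{root} if $Q(v)=2$. A root gives
an involution $\tau$ of $C$ with quotient~$E_R$. If $X$ is the Prym variety of
an involution $\sigma$, then $\sigma$ and $\tau$ are distinct and commute, as
one sees from their actions on~$J$. Moreover $C/\langle\sigma,\tau\rangle$ has
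genus $0$ and $C/\langle\sigma\tau\rangle$ has genus $g-2$.

\begin{lem}\label{L-binary}
Let $h$ be a positive definite $R$-valued Hermitian form on $R^2$ of
determinant~$d$. Suppose that $R=\Z[\sqrt{-2}]$ and $d=2$, or that
$R=\Z[(1+\sqrt{-11})/2]$ and $d\le3$. Then $h(v,v)\le2$ for some $v\ne0$.
\end{lem}

\begin{proof}
The squared covering radius $c$ of $R$ is $3/4$ or $9/11$, respectively. Extend
a shortest vector, of norm $a$, to a basis whose off-diagonal Gram entry
$\beta$ is reduced modulo~$aR$. Then $a^2-d\le|\beta|^2\le ca^2$. In the first
case $a^2\le8$. In the second case $a\le4$. If $a=3$ then $|\beta|^2$ is $6$ or
$7$, and if $a=4$ it is~$13$. None of these is a norm from~$R$.
\end{proof}

Finally, let $q$ be odd, and suppose that a Klein $4$-group acts on a genus-$3$
curve, with all three involutions having quotients of genus~$1$. By
Riemann--Hurwitz the curve has the form
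\begin{equation}\label{E-klein}
y^2=f_1f_3,\qquad z^2=f_2f_3,
\end{equation}
where the $f_i$ are binary quadratic forms with squarefree product. For
$\{i,j,l\}=\{1,2,3\}$, let $E_l$ be the Jacobian of the quotient $y^2=f_if_j$.
The traces of the curve are those of $E_1,E_2,E_3$. The discriminant is a
quadratic form on the space of binary quadratic forms. Let $(a_{ij})$ be the
Gram matrix of $f_1,f_2,f_3$ for this form, so that $a_{ii}$ is the
discriminant of~$f_i$.

\begin{lem}\label{L-gram}
The curve $E_l$ is $2y^2=(x-a_{ij})(x^2-a_{ii}a_{jj})$, and $-\det(a_{ij})$ is
a square in $k$, possibly zero.
\end{lem}

\begin{proof}
Write $f_i=A(x-\alpha)(x-\alpha')$ and $f_j=B(x-\beta)(x-\beta')$; roots at
infinity follow by specialization. The Jacobian of $y^2=f_if_j$ is $y^2=c(x)$,
where $c$ is the monic resolvent cubic, with roots
\[
-AB(\alpha\alpha'+\beta\beta'),\quad -AB(\alpha\beta+\alpha'\beta'),\quad
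-AB(\alpha\beta'+\alpha'\beta).
\]
The map $x\mapsto2x+AB(\alpha+\alpha')(\beta+\beta')$ takes these to $a_{ij}$
and $\pm\sqrt{a_{ii}a_{jj}}$. The second claim holds because the discriminant
form has determinant~$-4$.
\end{proof}

We will use three standard facts about an elliptic curve
$2y^2=(x-a)(x^2-\delta)$.
\begin{itemize}
\item If its order is $2$ modulo $4$, then $\delta$ and $a^2-\delta$ are
nonsquares. Otherwise it or its quotient by $(a,0)$ would have all its
$2$-torsion rational.
\item If the cubic has rational roots $e_1,e_2,e_3$, then $(e_1,0)$ is twice a
rational point exactly when $2(e_1-e_2)$ and $2(e_1-e_3)$ are squares.
\item Its trace is congruent modulo the characteristic $p$ to the norm to
$\F_p$ of its Hasse invariant. For $y^2=c(x)$, this invariant is the
coefficient of $x^{p-1}$ in $c^{(p-1)/2}$.
\end{itemize}

\section{Proofs of the theorems}\label{S-proofs}

A curve of genus $3$ is hyperelliptic or a plane quartic, so
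Theorem~\ref{T-3fine} contains Theorem~\ref{T-3}.

\begin{proof}[Proof of Theorem~{\rm\ref{T-3fine}}]
The Weil bound excludes $q>32$, and Section~\ref{S-ex3} supplies the curves
that are claimed to exist. Five statements about a pointless genus-$3$ curve
$C$ remain.
\begin{enumerate}
\item\label{s31} $q\ne31$.
\item\label{s27} $q\ne27$.
\item\label{s25} If $q=25$, then $C$ is hyperelliptic.
\item\label{s32} If $q=32$, then $C$ is not hyperelliptic.
\item\label{s29} If $q=29$, then $C$ is not hyperelliptic.
\end{enumerate}

\subsubsection*{Statement~\ref{s31}}
This is part of Lemma~\ref{L-traces}.

\subsubsection*{Statement~\ref{s27}}
By Lemma~\ref{L-traces}, $C$ is a double cover of an elliptic curve of
trace~$8$. The lattice of the Prym variety has rank $2$ and determinant $2$
over $R=\Z[\sqrt{-2}]$, so it has a root by Lemma~\ref{L-binary}. Hence $C$ has
the form~\eqref{E-klein}, with $E_3$ of trace $8$ and $E_1\cong E_2\cong E_R$.

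The curve $2y^2=(x-1)(x^2+1)$ has trace $-2$ over $\F_3$ and so has trace $10$
over~$k$. It is therefore~$E_R$. An isomorphism from it to $E_1$ or $E_2$
respects the pair of irrational $2$-torsion points, so it multiplies $x$ by a
square. After scaling $f_1$ and $f_2$ by squares, we have
\[
a_{13}=a_{23}=1,\qquad a_{11}=a_{22}=e,\qquad a_{33}=-1/e
\]
for some~$e$. Put $a=a_{12}$. In characteristic $3$ we get
$\det(a_{ij})=a(a-e)/e$.

The curve $E_3$ is $y^2=-(x-a)(x-e)(x+e)$. Its Hasse invariant is $a$, so
$\chi(a)\equiv8\pmod3$ and $\chi(a)=-1$. It has $20$ points, so it has no point
of order~$4$. Since $\chi(-1)=-1$, this forces the three cyclic differences
$a-e$, $2e$, $-e-a$ to have the same character. Thus $\chi(a-e)=-\chi(e)$. It
follows that $-\det(a_{ij})$ is a nonsquare, contrary to Lemma~\ref{L-gram}.

\subsubsection*{Statement~\ref{s25}}
Write $k=\F_5(\sqrt2)$, and let $N$ be the norm to~$\F_5$. The nonzero squares
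are the elements of norm $\pm1$, so $m+n\sqrt2$ is a square exactly when $n=0$
or $m=\pm n$. Consequently:
\begin{itemize}
\item[$(*)$] If $\kappa-1$ and $\kappa-2$ are squares, then $\kappa$ lies in
$\F_5$ or is one of the nonsquares $-1\pm2\sqrt2$.
\end{itemize}

\emph{Step 1. A curve \eqref{E-klein} with $a_{33}$ a square and $E_3$ of trace
$6$ or $10$ has a rational point.}

Suppose not. Put $\delta_l=a_{ii}a_{jj}$ and $\kappa_l=a_{ij}^2/\delta_l$. The
Hasse invariant shows that the trace of $E_l$ is $N(\delta_l)N(\kappa_l-2)$
modulo~$5$. If the trace is $10$, then $\kappa_l=2$. In that case also $F=5$,
so $E_l(k)=E_l[4]$; hence $\delta_l$ is a fourth power and $N(\delta_l)=1$.

If two traces are $10$, then all the $a_{ii}$ are squares and we may renumber.
By Lemma~\ref{L-traces} we can therefore assume that $E_1,E_2,E_3$ have traces
$8,8,10$ or $10,10,6$, in this order. In both cases $a_{11}a_{22}a_{33}$ is a
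square and $N(\delta_1)N(\delta_2)=N(\delta_3)$. By Lemma~\ref{L-gram},
\[
\Delta=\frac{\det(a_{ij})}{a_{11}a_{22}a_{33}}
=1-\kappa_1-\kappa_2-\kappa_3+2\lambda
\]
is a square, where $\lambda\in k$ satisfies
$\lambda^2=\kappa_1\kappa_2\kappa_3$.

Suppose the traces are $8,8,10$. For $l=1,2$ the curve $E_l$ has $18$ points.
So $\delta_l$ is a nonsquare, $\kappa_l-1$ is a square, and $\kappa_l$ is zero
or a nonsquare. As $N(\delta_1)N(\delta_2)=1$, we may take $N(\delta_1)=2$ and
$N(\delta_2)=3$. Then $N(\kappa_1-2)=-1$ and $N(\kappa_2-2)=1$, and $(*)$ gives
$\kappa_1=0$ and $\kappa_2=-1\pm2\sqrt2$. Thus $\Delta=\mp2\sqrt2$, a
nonsquare.

Suppose the traces are $10,10,6$. Then $\kappa_3=u^2$ with $u=\lambda/2$. Also
$\delta_3$ is a fourth power, so $E_3$ is $y^2=(x-u)(x^2-1)$. This curve has
$20$ points and so none of order $4$, which shows that $u-1$ and $u+1$ are
nonsquares. Now $\kappa_3-1$ is a nonzero square and $N(\kappa_3-2)=1$, so
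$(*)$ gives $\kappa_3=3$. Thus $\Delta=-(u+1)$, again a nonsquare.

\emph{Step 2. Let $E$ have trace $6$ or $10$, and let $w\colon E\to\BP^1$ have
degree $2$, with involution~$\iota$. Suppose $C'\to E$ is a pointless genus-$3$
double cover, branched along the fibers of $w$ over two rational points. Then
$C'$ has a hyperelliptic involution that lifts~$\iota$.}

Write $C'$ as $z^2=f$. The divisor of $f$ is the branch divisor minus twice a
divisor~$M$. The class of $M$ differs from that of a fiber by $2$-torsion, so
it is fixed by~$\iota$. Hence $\iota^*f/f$ is a constant times a square. The
constant is a square because every rational point of $E$ is inert. So $\iota$
lifts, and $C'\to\BP^1$ is Galois of degree~$4$. It is not cyclic, since
$C'\to E$ is unramified at the fixed points of~$\iota$.

The genera of the quotients by the two lifts of $\iota$ add up to~$2$. If both
were $1$, then $C'$ would have the form~\eqref{E-klein}, with $E_3=E$ and with
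$f_3$ vanishing at two rational points. Step~1 forbids this, so one quotient
has genus~$0$.

\emph{Step 3. The curve $C$ is hyperelliptic.}

Let $C\to E$ be the double cover from Lemma~\ref{L-traces}, with equation
$z^2=f$ and Prym variety~$X$. We claim that $F$ acts trivially on
$W=X[2]/E[2]$. If $E$ has trace $6$, this holds because $F=5$ on~$X$. If $E$
has trace $10$, then $F-5$ has degree $100$ on $X$, so its kernel on $X[2]$ is
exactly $E[2]$. Also $(F-4)^2=-9$ on $X$, so $(F-5)^2$ kills $X[2]$, and the
claim follows. By Lemma~\ref{L-torsion}, $F$ does not permute the four
ramification points cyclically. It fixes none of them, so the branch divisor is
a sum $B_1+B_2$ of two places of degree~$2$.

Let $w\colon E\to\BP^1$ be a degree-$2$ map with $B_1$ as a fiber. Write $E$ as
$y^2=r(w)$, and let $\iota$ be the involution $y\mapsto-y$. If $B_2$ is also a
fiber, Step~2 finishes the proof. Suppose it is not.

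For a nonsquare $c\in k$, consider the double cover
\[
H\colon\quad z^2=c\,f\cdot\iota^*f
\]
of~$E$. At every rational point of $E$, both $f$ and $\iota^*f$ are locally $c$
times a square, so $H$ is pointless. Up to squares, $cf\cdot\iota^*f$ is an
irreducible quadratic polynomial $s(w)$, vanishing on the image of~$B_2$. It
does not divide $r$, since otherwise $H$ would be pointless of genus~$1$. So
$H$ has genus $3$ and is branched along $B_2+\iota B_2$. It is a double cover
of the conic $z^2=s(w)$, so it has a hyperelliptic involution lifting~$\iota$.

If $E$ has trace $6$, then the genus-$2$ quotient $y^2=r(w)s(w)$ of $H$ has
traces $10,10$. Then $F=5$ on its Jacobian, and all its Weierstrass points are
rational. This contradicts the irreducibility of~$s$.

If $E$ has trace $10$, then $E(k)=E[4]$. Let $P_i\in E(k)$ be the sum of the
two points of~$B_i$. The divisor of $f$ shows that $P_1+P_2\in2E(k)$, so
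$2P_1=2P_2$. The points of $\iota B_2$ therefore have sum $2P_1-P_2=P_2$. Thus
$B_2$ and $\iota B_2$ are fibers of one degree-$2$ map. By Step~2, the
hyperelliptic involution of $H$ lifts the involution of that map, which must
then be~$\iota$. So $B_2$ is a fiber of $w$, a contradiction.

\subsubsection*{Statement~\ref{s32}}
Here $F^2-11F+32=0$. So $J$ is ordinary, and $F$ fixes every geometric
$2$-torsion point. Suppose $C$ is hyperelliptic. Its $2$-rank is $3$, so it has
four Weierstrass points $P_i$ by the Deuring--Shafarevich formula. For
$i\ne j$, the class of $P_i+P_j$ differs from the hyperelliptic class by
$2$-torsion, and it contains no other effective divisor. Hence $F$ preserves
every pair $\{P_i,P_j\}$, and every $P_i$ is rational.

\subsubsection*{Statement~\ref{s29}}
Suppose $C$ is $y^2=f(x)$, with $f$ squarefree of degree~$8$. Then
$f(a)^{14}=-1$ for all $a\in k$. The binomial series gives
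\[
\left(\frac{f(x+u)}{f(x)}\right)^{1/2}=\sum_{j\ge0}\frac{r_j(x)}{f(x)^j}\,u^j,
\]
where $r_j$ is a polynomial of degree at most~$7j$. The polynomial
\[
\Phi=f^{18}+\sum_{j=0}^4r_jf^{4-j}(x^{29}-x)^j
\]
has degree at most~$144$. For $a\in k$, substitute $u=x^{29}-x$ in $k[[x-a]]$.
The series becomes the square root of $f^{28}$ with constant term $1$, which is
$-f^{14}$. So $\Phi$ vanishes to order at least $5$ at each of $29$ points, and
$\Phi=0$. But at a root $\theta$ of $f$,
\[
\Phi(\theta)=\binom{1/2}{4}f'(\theta)^4(\theta^{29}-\theta)^4\ne0,
\]
because $\binom{1/2}{4}=-5/128$ and $\theta\notin k$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T-4}}]
The Weil bound and Lemma~\ref{L-traces} exclude $q>59$, and
Section~\ref{S-ex4} deals with $q\le49$. So let $C$ be a pointless genus-$4$
curve with $q=53$ or $q=59$.

In each case we will find an involution $\sigma$ with elliptic quotient and a
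root in the lattice of its Prym variety, with involution~$\tau$. Then $\sigma$,
$\tau$, and $\sigma\tau$ have $6$, $6$, and $2$ fixed points. Their images in
$C/\langle\sigma,\tau\rangle=\BP^1$ are two sets $S$ and $S'$ of size $3$ and a
rational point~$x_0$. The quotients by $\tau$ and $\sigma$ are branched over
$S\cup\{x_0\}$ and $S'\cup\{x_0\}$, and the genus-$2$ curve
$D=C/\langle\sigma\tau\rangle$ is branched over $S\cup S'$. Thus $C$ is
\[
y^2=c_1f_1(x),\qquad z^2=c_2f_2(x),
\]
where $f_1$ and $f_2$ cut out $S\cup\{x_0\}$ and $S'\cup\{x_0\}$. We will show
that $(\chi(f_1),\chi(f_2))$ takes all four values $(\pm1,\pm1)$. Then $C$ has
a rational point whatever the constants $c_1$ and $c_2$ are.

\subsubsection*{The field $\F_{53}$}
Take $t=14$ and put $\alpha=\pi-7$, so that $\alpha^2=-4$ and
$b(v,w)=\langle v,\alpha w\rangle$. For any polarized $X$ with $F+V=14$, with
lattice $T$, put
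\[
\Lambda=T+\tfrac12\alpha T.
\]
The map $\alpha/2$ is an isometry and $b(v,\alpha w/2)=-2\langle v,w\rangle$.
So $\Lambda$ is integral, and it is even if $T$ is. We have
$2\Lambda\subseteq T$ and $[\Lambda:T]=2^r$, where $r$ is the rank of $F-1$ on
$X[2]$. By~\eqref{E-det}, $\det\Lambda=d^2\,4^{\dim X-r}$. Recall also that a
positive definite unimodular lattice of rank $n\le7$ is
$\Z^n$~\cite[Ch.~16]{CS}.

\emph{Step 1. The second involution.}
By Lemma~\ref{L-traces}, $C$ is a double cover of an elliptic curve $E$ with
$42$ points. Let $X$ be the Prym variety. On $X[2]$ we have $F^2-1=(F-1)^2=0$.
The nonzero elements of $W$ are the pairs of ramification points, so $F$
permutes these six points as a product of three transpositions. Then $F-1$ has
rank $2$ on $W$ and rank $1$ on $E[2]$. Its square is zero, so $r=3$. Moreover
$F$ takes each pair to an equal or a disjoint pair, so $Q(v)=\langle v,\pi
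v\rangle$ is even by Lemma~\ref{L-torsion}.

Thus $\Lambda$ is even, of rank $6$ and determinant~$4$. A discriminant group
of order $4$ contains an element of order $2$ and integral norm, so $\Lambda$
has index $2$ in a unimodular lattice. Therefore $\Lambda$ is the lattice of
vectors in $\Z^6$ with even coordinate sum.

Since $F\ne1$ on $W$, there are $v,w\in T$ with $b(v,w)$ odd. One of $v$, $w$,
$v+w$ has norm $2$ modulo $4$, and so has two or six odd coordinates. Six is
impossible, since such a vector has even inner product with all of~$\Lambda$.
So this vector is congruent modulo $2\Lambda$ to some $e_j\pm e_l$, where the
$e_j$ are the unit vectors. As $2\Lambda\subseteq T$, we have found a root
in~$T$.

\emph{Step 2. An involution of $D$.}
Both $E$ and $C/\langle\tau\rangle=E_R$ have exactly one rational point of
order~$2$. So each of $S$ and $S'$ consists of a rational point and a conjugate
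pair, and $F-1$ has rank $2$ on $(\Jac D)[2]$. For $X=\Jac D$ we therefore get
$\Lambda=\Z^4$ and $[\Lambda:T]=4$. No $e_j$ lies in $T$, so two of them are
congruent modulo~$T$. Their difference is a root, so $D$ is a double cover
of~$E_R$.

The resulting involution of $\BP^1$ has rational fixed points, because they lie
below the fixed points of its two different lifts to~$D$. We may thus write $D$
as $y^2=c(x^2)$, with rational Weierstrass points at $x=\pm i$, where $i=23$ is
a square root of~$-1$.

\emph{Step 3. The branch points.}
The $R$-modules of rank $1$ are $R$ and $\Z[\alpha/2]$, so $E_R$ is the only
curve of trace $14$ with an irrational $2$-torsion point. The curve
$y^2=u(u^2-6u+1)$ is a twist of it. Indeed, the roots
$\eps^{\pm1}=3\pm2\sqrt2$ are irrational, and the $2$-isogenous curve
$y^2=u(u+4)(u+8)$ has $j=1728$ and order divisible by $4$, hence trace
$\pm14$. So whenever $E_R$ is a double cover of $\BP^1$ branched at conjugate
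points $a,a'$ and rational points $u,u'$, we have
\begin{equation}\label{E-cross}
\frac{(a-u)(a'-u')}{(a'-u)(a-u')}=\eps^{\pm2}.
\end{equation}

Let $-1,a,a'$ be the roots of~$c$. One of the quotients $y^2=c(u)$ and
$y^2=uc(u)$ of $D$ is $E_R$. So $a$ and $a'$ are conjugate, and both quotients
are~$E_R$. Apply \eqref{E-cross} to each. The two cross-ratios differ, so after
ordering $a$ and $a'$ we have
\[
\frac{a+1}{a'+1}=\eps^2,\qquad \frac{(a+1)a'}{(a'+1)a}=\eps^{-2}.
\]
This gives $a=\eps^2$ and $a'=\eps^{-2}$. Using $x\mapsto-x$ and
$x\mapsto1/x$, we may assume that $S=\{i,\eps,\eps^{-1}\}$ and $S'=-S$.

The map $x\mapsto6-1/x$ fixes $\eps^{\pm1}$ and takes $0$ to~$\infty$. By
\eqref{E-cross} for $S\cup\{x_0\}$, this map or its inverse takes $i$ to~$x_0$.
Hence $x_0=6+i=29$ or $x_0=1/(6-i)=28$, and
\[
f_1=(x-x_0)(x-23)(x^2-6x+1),\qquad f_2=(x-x_0)(x+23)(x^2+6x+1).
\]
Up to sign, the nonzero squares modulo $53$ are $1$, $4$, $6$, $7$, $9$, $10$,
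$11$, $13$, $15$, $16$, $17$, $24$,~$25$. For either value of $x_0$, the pair
$(\chi(f_1),\chi(f_2))$ at $x=\infty,0,2,4$ is $(1,1)$, $(-1,-1)$, $(1,-1)$,
$(-1,1)$. So $C$ has a point.

\subsubsection*{The field $\F_{59}$}
All traces are $15$. The lattice $T$ of $J$ is unimodular of rank $4$ over the
principal ideal domain $R=\Z[\omega]$, where $\omega=(1+\sqrt{-11})/2$. We use
Blichfeldt's bound~\cite{Blichfeldt}: a Euclidean lattice of rank $n$ and
determinant $\delta$ has a nonzero vector of norm at most
$\gamma_n\delta^{1/n}$, where $\gamma_6<1.84$ and $\gamma_8<2.11$.

\emph{Step 1. The first involution.}
Since $2.11\sqrt{11/4}<4$, there is a map $C\to E_R$ of degree $2$ or~$3$.
Suppose the degree is $3$, and let $\Delta\in k(E_R)$ be the discriminant of
the cubic extension. If $\Delta$ were a square, the cover would be cyclic, with
exactly three geometric branch points. But the residue field of a branch place
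would contain the cube roots of unity, and so would have even degree over~$k$.
Thus $\Delta$ is not a square.

Since $C$ is pointless, Frobenius acts as a $3$-cycle on the fiber over each
rational point of~$E_R$. So $\Delta$ is a local square at all these points, and
$z^2=-\Delta$ defines a pointless curve. It is a double cover of $E_R$ with at
most six branch points, so its genus is at most $4$, and the Weil bound forces
equality. Replacing $C$ with this curve, we may assume that $T$ has a
root~$v$.

\emph{Step 2. The second involution.}
The projection of $T$ orthogonal to $v$ has Hermitian determinant $1/2$. It
therefore has a nonzero vector of norm at most
$1.84\cdot2^{-1/3}\sqrt{11/4}<5/2$. Lift this vector to $w\in T$, chosen so
that $\beta=h(w,v)$ lies in the set $\{0,1,\omega,\bar\omega\}$ of residues
modulo~$2$. The Gram determinant $2Q(w)-|\beta|^2$ of $v$ and $w$ is at
most~$4$. If $\beta=0$, then $w$ is a root. Otherwise the determinant is odd,
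hence at most~$3$. As $T$ is unimodular, the orthogonal complement of $v$ and
$w$ then has determinant at most $3$, and it contains a root by
Lemma~\ref{L-binary}. In both cases there is a root orthogonal to~$v$.

\emph{Step 3. The branch points.}
By Lemma~\ref{L-binary} the lattice of $\Jac D$ has a root. Extend it to a
basis with off-diagonal Gram entry $\beta\in\{0,1,\omega,\bar\omega\}$. The
determinant is $1$ and no vector has norm $1$, so $|\beta|^2=3$ and the second
basis vector is also a root. The product of the two involutions has determinant
$1$ and trace $|\beta|^2-2=1$, so it has order~$6$. Its square induces an
automorphism $\rho$ of $\BP^1$ of order $3$ that preserves $S\cup S'$.

The curve $E_R$ has $45$ points, so $S$ and $S'$ are Frobenius orbits. They are
therefore preserved by $\rho$, and each is an orbit of~$\rho$. The point $x_0$
is not fixed by $\rho$, because $k$ has no primitive cube root of unity. Choose
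the coordinate so that $x_0=\infty$ and $\rho(x)=(x+3)/(1-x)$. The orbits of
$\rho$ are the fibers of $x+\rho(x)+\rho^2(x)=(x^3-9x)/(x^2-1)$. So each of $S$
and $S'$ is the set of roots of a cubic
\[
x^3-9x-a(x^2-1).
\]
The corresponding elliptic curve has $j=64(a^2+27)$. The curve $E_R$ has
complex multiplication of discriminant $-11$, so $j=-2^{15}$. Hence
$a^2=-539=13^2$ in $k$, and the two cubics have $a=\pm13$. Up to order and
constants,
\[
f_1(x)=x^3-9x-13(x^2-1),\qquad f_2(x)=f_1(-x).
\]
At $x=5,0,1,-1$ the pair $(f_1,f_2)$ is $(4,21)$, $(13,13)$, $(-8,8)$,
$(8,-8)$. Modulo $59$ we have $21=27^2$ and $-8=13^2$, while $8$ and $13$ are
nonsquares. All four sign patterns occur, so $C$ has a point.
\end{proof}

\section{Examples of pointless curves of genus $3$}\label{S-ex3}

Over small fields, hyperelliptic examples come from counting.

\begin{lem}\label{L-count}
There is a pointless hyperelliptic curve of genus $3$ over $\F_q$ if $q\le11$
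or $q=16$, and one of genus $4$ if $q\le17$.
\end{lem}

\begin{proof}
Put $n=g+1$, and first let $q$ be odd. The number of monic irreducible
polynomials of degree $n$ is $(q^4-q^2)/4$ or $(q^5-q)/5$, which exceeds $2^q$
in the stated ranges. So two of them, $f_1\ne f_2$, have the same quadratic
character at every point of~$k$. For a nonsquare $c$, the curve $y^2=cf_1f_2$
is pointless of genus~$g$.

Now let $q$ be even, and let $f$ be irreducible of degree~$n$. On polynomials
$u$ of degree less than $n$, consider the $\F_2$-linear map
$u\mapsto(\Tr(u(a)/f(a)))_{a\in k}$, where $\Tr$ is the absolute trace. If
$q^n>2^q$, some $u\ne0$ lies in its kernel. For $c$ of trace $1$, the curve
$y^2+y=c+u/f$ is then pointless of genus~$g$. Only $(g,q)=(3,16)$ is left.
There, take $f$ and $u$ over $\F_4$, with $f$ irreducible over that field. The
trace vanishes for $a\in\F_4$ and is constant on each of the six conjugate
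pairs. This gives six conditions on a space of dimension~$8$.
\end{proof}

Table~\ref{Tb-hyp} covers the other hyperelliptic cases. Each polynomial is
squarefree, and its leading coefficient and all its values on $k$ are
nonsquares. The last three curves are from~\cite{HLT}, as are all the explicit
curves in the rest of the paper.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|r|l|}
\hline
$q$&curve\\ \hline\hline
$13$&$y^2=2(x^8-3x^4+1)$\\
$17$&$y^2=3(x^8+3x^4+4)$\\
$19$&$y^2=2x^8-x^6-8x^4-x^2+2$\\
$23$&$y^2=5x^8+x^6+6x^5+7x^4-6x^3+x^2+5$\\
$25$&$y^2=\sqrt2\,(x^8+1)$\\ \hline
\end{tabular}
\vspace{1ex}
\caption{The remaining hyperelliptic curves of genus $3$.}\label{Tb-hyp}
\end{table}

Table~\ref{Tb-quartic} gives the plane quartics for odd~$q$. For $q>3$ they
have the form $G(x^2,y^2,z^2)=0$, with $G$ a quadratic form. They are smooth
because all principal minors of $G$ are nonzero, and pointless because $G$ has
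no nontrivial zero whose coordinates are squares. For $q=3$ the partial
derivatives have no common zero, and the values of the quartic on $\F_3$ are
$x^2+y^2$ when $z=0$ and $(x-y)^2+1$ when $z=1$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|r|l|}
\hline
$q$&quartic form\\ \hline\hline
$3$&$x^4+y^4+z^4+xyz^2+y^3z-yz^3$\\
$5,\ 29$&$x^4+y^4+z^4$\\
$7$&$x^4+y^4+2z^4+3(x^2+y^2)z^2$\\
$9$&$x^4-y^4+\sqrt{-1}\,z^4+x^2y^2$\\
$11$&$x^4+y^4+z^4+x^2y^2+(x^2+y^2)z^2$\\
$13$&$x^4+y^4+2z^4$\\
$17$&$x^4+y^4+2z^4+x^2y^2$\\
$19$&$x^4+y^4+z^4+7x^2y^2-(x^2+y^2)z^2$\\
$23$&$x^4+y^4+z^4+10x^2y^2-3(x^2+y^2)z^2$\\ \hline
\end{tabular}
\vspace{1ex}
\caption{Plane quartics in odd characteristic.}\label{Tb-quartic}
\end{table}

For even $q$, put $G(X,Y)=X^2+bXY+Y^2$ and consider
\[
G(x^2+xz,\ y^2+yz)=cz^4,\qquad bc\ne0.
\]
The partial derivatives are $bz(y^2+yz)$, $bz(x^2+xz)$, and $bxy(x+y)$, so this
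quartic is smooth. It is pointless when $G$ is anisotropic and omits the value
$c$ on pairs of elements of trace~$0$. For $q=2$ take $(b,c)=(1,1)$. For
$q=2^n=4,8,16$ take $(b,c)=(a,a^2)$, $(1,a^3)$, $(a,a^7)$, respectively, where
$a^n=a+1$. The curve for $q=2$ has $0$, $14$, $24$ points over $\F_2$, $\F_4$,
$\F_8$. Its Weil polynomial is therefore $(x^2-x+2)^3$, and it is also
pointless over~$\F_{32}$.

\section{Examples of pointless curves of genus $4$}\label{S-ex4}

Lemma~\ref{L-count} covers $q\le17$. For odd $q$ from $19$ to $49$,
Table~\ref{Tb-4} lists coprime separable cubics $f_1$ and $f_2$, so that the
curve $y^2=f_1$, $z^2=f_2$ has genus~$4$. The leading coefficient of $f_1f_2$
is a nonsquare, so no rational point lies above infinity. The last column lists
the $x\in k$ at which $f_1$ is a square or zero. At each of them $f_2$ is a
nonsquare, so the curve is pointless.

\begin{table}[ht]
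\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|r|l|l|p{4.9cm}|}
\hline
$q$&$f_1$&$f_2$&where $\chi(f_1)\ne-1$\\ \hline\hline
$19$&$x^3+2$&$2x^3+1$&$x^3=-1,7$\\ \hline
$23$&$x^3+x+6$&$5x^3+9x^2-3x+10$&
 $0$, $\pm1$, $2$, $3$, $-7$, $\pm9$, $\pm10$\\ \hline
$25$&$x^3+x+1$&$\sqrt2\,(x^3+x^2+2)$&
 $\F_5$, $1\pm\sqrt2$, $2\pm\sqrt2$, $3\pm\sqrt2$, $3\pm2\sqrt2$\\ \hline
$27$&$x^3-x+a^5$&$-x^3+x+a^5$&$x^3-x=-1,\,-a,\,a-1$\\ \hline
$29$&$x^3+x$&$2x^3+12x+14$&
 $0$, $\pm3$, $\pm9$, $\pm10$, $\pm12$, $\pm13$\\ \hline
$31$&$x^3-10$&$3x^3+9$&$x^3=-1,-2,4,15$\\ \hline
$37$&$x^3+x+4$&$2x^3-17x^2+5x+15$&
 $0$, $\pm3$, $-4$, $\pm6$, $7$, $-10$, $-12$, $-14$, $15$, $\pm16$, $-18$\\
 \hline
$41$&$x^3+x+17$&$3x^3-x^2-12x-16$&
 $-4$, $-5$, $-6$, $\pm7$, $8$, $\pm10$, $-12$, $-13$, $15$, $-16$, $18$,
 $\pm20$\\ \hline
$43$&$x^3-9$&$2x^3+18$&$x^3=1,2,4,-11,-21$\\ \hline
$47$&$x^3+5x-12$&$5x^3+2x^2+19x-9$&
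 $\pm2$, $4$, $-6$, $7$, $-8$, $10$, $-11$, $12$, $\pm15$, $\pm16$, $17$,
 $-19$, $20$, $21$, $23$\\ \hline
$49$&$x^3+4$&$c(x^3+2)$&
 $x^3$ is $0$, $\pm1$, or a root of $u^2-3u+1$ or $u^2+u-1$\\ \hline
\end{tabular}
\vspace{1ex}
\caption{Curves of genus $4$ in odd characteristic. For $q=27$ we have
$a^3=a-1$, and for $q=49$ the constant $c$ is any nonsquare.}\label{Tb-4}
\end{table}

The last field is $\F_{32}=\F_2(a)$, with $a^5=a^2+1$. Let $E$ be the elliptic
curve $y^2+y=x+1/x+1$, and consider its double cover $z^2+z=u$, where
\[
u=\frac{a^7x^4+a^{13}x^2+x+a^6+(a^{30}x^3+a^{23}x)y}{x^3+a^{15}x^2+x+a^{28}}.
\]
The denominator is squarefree and prime to the coefficient of $y$, and it
divides the norm of the numerator to $k(x)$. So $u$ has exactly three poles
with $x\ne\infty$, all simple. At $x=\infty$ the function
$u+(a^{19}y)^2+a^{19}y$ is regular with value $1$, so that point is unramified
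and inert. Hence the cover has genus~$4$.

The other rational points of $E$ are the point with $x=0$, where $u=a^9$, and
the twenty conjugates over $\F_2$ of the four points with $x\in\{a^3,a^{28}\}$
and $y\in\{a^{21},a^{25}\}$. Substitution gives $\Tr u=1$ at each of them, so
the cover is pointless.

\end{document}
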